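# Non-computable Julia sets from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Yampolsky characterized the conformal radii of quadratic Siegel disks at computable parameters. They deduced that some computable parameter has a non-computable Julia set. We give a short proof of both results from textbook complex analysis. The key observation is that the *maximum* of the conformal radius over a rational interval of rotation numbers is computable. Cauchy's inequalities approximate it from above, and the maximum principle, applied to attracting parameters, approximates it from below.

## 1. Introduction

Let $P_\theta(z)=e^{2\pi i\theta}z+z^2$. For real $\theta$, let $r(\theta)$ be the conformal radius of the Siegel disk of $P_\theta$ at $0$, and set $r(\theta)=0$ if there is none. Put $r_*=\sup_{\theta\in\mathbb R}r(\theta)$. A real number is *right-computable* if it is the limit of a computable non-increasing sequence of rationals.

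**Theorem A.**

1. If $c$ is computable and $z^2+c$ has a Siegel disk, of any period, then the conformal radius of that disk is right-computable.
2. We have $r_*\ge 1/4$. Every right-computable $\rho\in[0,r_*)$ equals $r(\theta)$ for some computable $\theta$, which can be computed from a program for a sequence decreasing to $\rho$.

**Theorem B.** There is a computable $c$ for which the Julia set of $z^2+c$ is not computable.

With $\lambda=e^{2\pi i\theta}$, a translation conjugates $P_\theta$ to $z^2+c$, where $c=\lambda/2-\lambda^2/4$. So Theorem A says that a number in $[0,r_*)$ is the conformal radius at a computable parameter, whether $\theta$ or $c$, if and only if it is right-computable.

### Previous work

Both theorems are due to Braverman and Yampolsky. They found non-computable Julia sets in [BY1]. In [BY2] they proved Theorem B and the characterization for radii in $[0,0.1]$. They later extended the range up to $r_*$; see [BY3] and [BRY, Theorem 4.5]. Their proof, which is the only one I know of, uses:

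- the theorems of Brjuno and Yoccoz, and the theorem of Buff and Chéritat [BC] that $\log r$ plus the Brjuno function extends continuously to $\mathbb R$;
- estimates for the change in the Brjuno function when a continued fraction is modified [BY1, BBY2], recently distilled and generalized in [SY];
- an algorithm for the radii of noble Siegel disks, based on real a priori bounds, Herman's quasisymmetric conjugacy and quasiconformal surgery;
- a constructive Riemann mapping theorem.

### What is new

The proof below uses none of these tools. The only arithmetic distinction it makes is between rational and irrational $\theta$. The new step is to compute
$$M(x,y)=\max_{x\le\theta\le y}r(\theta)$$
from attracting parameters (Proposition 5). Theorem A(2) then follows by nesting intervals.

The analytic background is known. Lemmas 3 and 4 are due to Yoccoz [Yo]; see also [Ma, §3] and [BP]. I prove both in full, so that no difficulty is left inside a citation. Geyer [Ge] applied the maximum principle to Yoccoz's function to prove the intermediate value property of $r$, and Proposition 5 builds on his argument to obtain an algorithm. Prescribing a radius, non-effectively, through semicontinuity and nested intervals goes back to Avila, Buff and Chéritat [Av, ABC].

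No bound on running time is claimed. In particular, I do not address the separate, conditional polynomial-time result of [BY2, §6].

### Conventions

Write $D_s=\{|z|<s\}$ and $\mathbb H=\{\operatorname{Im}\tau>0\}$. A simply connected domain has conformal radius $s$ at a point $\alpha$ if it is the image of a conformal map $g$ on $D_s$ with $g(0)=\alpha$ and $g'(0)=1$. A compact set is computable if its distance function is computable. We use these standard facts of computable analysis [We].

- The infimum of a computable sequence of reals is right-computable. Symmetrically, the supremum is *left-computable*. A number that is both is computable, uniformly in the two sequences.
- A true strict inequality between computable reals can be verified in finite time.
- The maximum and minimum of a computable function on a closed rational interval or disk are computable, uniformly in the data.
- The roots of a monic polynomial with computable coefficients are computable.

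## 2. Upper bounds from Cauchy's inequalities

Let $Q(z)=\lambda z+\cdots$ be a polynomial of degree at least $2$, where $0<|\lambda|\le1$ and $\lambda$ is not a root of unity. The equation
$$h(\lambda z)=Q(h(z))\tag{1}$$
has a unique formal solution $h(z)=\sum_{n\ge1}b_nz^n$ with $b_1=1$. Indeed, (1) expresses $(\lambda^n-\lambda)b_n$ as a polynomial in $b_1,\dots,b_{n-1}$ and the coefficients of $Q$. Let $R$ be the radius of convergence of $h$. Choose an integer $B$ such that every point with $|z|>B$ escapes to infinity under $Q$.

**Lemma 1.** We have
$$R=\inf_{n\ge1}\,(B/|b_n|)^{1/n}.$$
If $|\lambda|=1$, then $R$ is the conformal radius of the Siegel disk at $0$, and $R=0$ if there is none.

*Proof.* For $z\in D_R$ the orbit $Q^k(h(z))=h(\lambda^kz)$ is bounded, so $|h(z)|\le B$. Cauchy's inequalities give $|b_n|R^n\le B$. Hence, by the Cauchy–Hadamard formula,
$$R\le\inf_n(B/|b_n|)^{1/n}\le\liminf_n(B/|b_n|)^{1/n}=R.$$

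Let $|\lambda|=1$. If $R>0$, then $Q$ is linearizable at $0$ and has a Siegel disk. Suppose now that there is a Siegel disk $\Delta$, with normalized Riemann map $g:D_s\to\Delta$. Then $g$ solves (1), so $g=h$ on $D_s$ and $s\le R$. The set $h(D_R)$ is open and connected and consists of points with bounded orbits, so it lies in the Fatou component $\Delta$. The map $g^{-1}\circ h:D_R\to D_s$ is the identity near $0$, hence everywhere. Thus $R\le s$. ∎

**Proof of Theorem A(1).** Let $f(z)=z^2+c$, and let $\alpha$ be the center of a Siegel disk of period $p$. As a root of $f^p(z)-z$, the point $\alpha$ is computable. So $Q(z)=f^p(z+\alpha)-\alpha$ has computable coefficients, and $(b_n)$ is a computable sequence. By Lemma 1, the conformal radius is the infimum over $N$ of the computable numbers $\min_{n\le N}(B/|b_n|)^{1/n}\in(0,B]$. ∎

From now on we allow complex rotation numbers. For $\tau\in\mathbb H\cup\mathbb R$, put $\lambda=e^{2\pi i\tau}$ and $P_\tau(z)=\lambda z+z^2$. Let $r(\tau)$ be the radius $R$ for $Q=P_\tau$, with $r(\tau)=0$ for $\tau\in\mathbb Q$. By Lemma 1 this extends the earlier definition. We may take $B=2$.

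**Lemma 2.** On $\mathbb H\cup\mathbb R$, the function $r$ is the pointwise limit of a non-increasing sequence of uniformly computable continuous functions $r_N$ with values in $[0,2]$. In particular, $r$ is upper semicontinuous.

*Proof.* Here (1) reads
$$(\lambda^n-\lambda)b_n=\sum_{j=1}^{n-1}b_jb_{n-j},$$
so each $b_n$ is an explicit rational function of $\lambda$ over $\mathbb Q$. Put
$$r_N(\tau)=\min_{n\le N}\,(2/|b_n(\lambda)|)^{1/n}.$$
The term $n=1$ equals $2$. Write $b_n=A_n/C_n$ in lowest terms. The minimum of $2$ and the $n$-th term is then
$$\left(\frac{2|C_n|}{\max\{|A_n|,\,2^{1-n}|C_n|\}}\right)^{1/n},$$
and the denominator never vanishes. So $r_N$ is continuous and computable.

For $\tau\notin\mathbb Q$, Lemma 1 gives $r_N(\tau)\to r(\tau)$. If $\lambda^q=1$, then some $b_n$ has a pole at $\lambda$. Otherwise (1) would have a formal solution, giving $P_\tau^q\circ h=h$ and hence $P_\tau^q=\mathrm{id}$, which is impossible for a polynomial of degree $2^q$. So in this case $r_N(\tau)=0$ for large $N$. ∎

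## 3. Attracting parameters

For $\tau\in\mathbb H$ the fixed point $0$ is attracting. By Koenigs' theorem [Mi, §8], the limit
$$\phi=\lim_{n\to\infty}\lambda^{-n}P_\tau^n$$
exists locally uniformly on the basin of $0$, and satisfies $\phi(0)=0$, $\phi'(0)=1$ and $\phi\circ P_\tau=\lambda\phi$. Its local inverse at $0$ solves (1), so it equals $h$. In particular $r(\tau)>0$.

**Lemma 3 (Yoccoz).** There is a computable holomorphic function $U$ on $D_1$, with $U'(0)=-1/4$, such that $r(\tau)=|U(e^{2\pi i\tau})|$ for all $\tau\in\mathbb H$.

*Proof.* Let $R=r(\tau)$. By (1), $h(D_R)$ lies in the basin of $0$. Thus $\phi\circ h=\mathrm{id}$ on $D_R$, and $h$ is injective. Complete the square in (1):
$$\bigl(h(z)+\lambda/2\bigr)^2=h(\lambda z)+\lambda^2/4.$$
The right side is holomorphic and injective on the larger disk $D_{R/|\lambda|}$. It has no zero in $D_R$, because it is a square there and any zero would be simple. It does have a zero $z_0$ with $|z_0|=R$, because otherwise its square root would extend $h$ to a disk larger than $D_R$. Therefore
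$$h(\lambda z_0)=-\lambda^2/4=P_\tau(-\lambda/2).$$
So the critical point $-\lambda/2$ lies in the basin, and applying $\phi$ gives $z_0=\phi(-\lambda/2)$.

Write the critical orbit as $(\lambda w_n)$, where $w_0=-1/2$ and $w_{n+1}=\lambda w_n(1+w_n)$. Then $z_0=U(\lambda)$, where
$$U(\lambda)=-\frac\lambda2\prod_{n\ge0}(1+w_n).$$
Each $w_n$ is a polynomial in $\lambda$, and $w_n\to0$ for every $\lambda\in D_1$, including $\lambda=0$. So for each $\lambda$ there are $N$ and a rational $q<1$ with $|\lambda|(1+|w_N|)<q$. Such a pair can be found by search, and the inequality persists near $\lambda$. By induction it gives $|w_{N+k}|\le q^k|w_N|$. Hence the product converges locally uniformly, with a computable error bound. Finally, $U'(0)=-\frac12(1+w_0)=-\frac14$. ∎

**Lemma 4 (Yoccoz).** If $\theta\in\mathbb R$ and $\eta\in\mathbb H$, then $r(\theta+t\eta)\to r(\theta)$ as $t\downarrow0$.

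*Proof.* By upper semicontinuity, it suffices to fix $0<s<r(\theta)$ and prove $\liminf r(\theta+t\eta)\ge s$. In particular $\theta$ is irrational. Let $\lambda$ and $h$ belong to $P_\theta$, and put $a=2\pi i\eta$, so that $\operatorname{Re}a<0$. The multiplier of $P_{\theta+t\eta}$ is $\lambda_t=\lambda e^{at}$. For $t>0$, let $\phi_t$ be its Koenigs function.

*Step 1: an iterate contracts the disk.* Put $g_t=h^{-1}\circ P_{\theta+t\eta}\circ h$. Since $g_0(z)=\lambda z$, any fixed iterate of $g_t$ is defined and holomorphic in $(t,z)$ near $\{0\}\times\overline{D_s}$. It also fixes $z=0$. Differentiating in $t$ gives
$$g_t(z)=\lambda z\bigl(1+t\,v(z)+O(t^2)\bigr),\qquad v(z)=\frac{a\,h(z)}{z\,h'(\lambda z)},\qquad v(0)=a.$$
Hence, for fixed $N$ and uniformly on $\overline{D_s}$,
$$g_t^N(z)=\lambda^Nz\Bigl(1+t\sum_{j=0}^{N-1}v(\lambda^jz)+O(t^2)\Bigr).\tag{2}$$
For each $k\ge1$, the averages $\frac1N\sum_{j<N}\lambda^{jk}$ are bounded by $1$ and tend to $0$. Applying this to the Taylor series of $v$ shows that $\frac1N\sum_{j<N}v(\lambda^jz)\to a$ uniformly on $\overline{D_s}$. Fix $N$ so large that the sum in (2) has real part at most $-2$. Then for small $t>0$,
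$$|g_t^N(z)|\le(1-t)|z|\quad\text{on }D_s.$$
For small $t$ the map $g_t^N$ is also injective on $D_s$, since its derivative is uniformly close to $\lambda^N$.

*Step 2: the linearizations converge.* By Step 1, $h(D_s)$ lies in the basin of $0$ for $P_{\theta+t\eta}$. On $D_s$ we may therefore define
$$\psi_t=\phi_t\circ h=\lim_{k\to\infty}\lambda_t^{-kN}\,h\circ g_t^{kN}.$$
We have $\psi_t(0)=0$ and $\psi_t'(0)=1$, and $\psi_t$ is injective by Hurwitz's theorem. Normalized injective holomorphic functions on $D_s$ form a compact family.

For small $t$ we have $\psi_t\circ g_t=\lambda_t\psi_t$ on $D_{s/2}$. So every limit $\psi$ of $\psi_t$ as $t\downarrow0$ satisfies $\psi(\lambda z)=\lambda\psi(z)$. Comparing coefficients gives $\psi=\mathrm{id}$. Thus $\psi_t\to\mathrm{id}$ locally uniformly.

Let $s'<s$. By Rouché's theorem, $\psi_t(D_s)\supset D_{s'}$ for small $t$. Then $h\circ\psi_t^{-1}$ extends the local inverse of $\phi_t$ holomorphically to $D_{s'}$. Hence $r(\theta+t\eta)\ge s'$. ∎

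## 4. The maximum over an interval

Put $u=\log(r/2)$. By Lemmas 2 and 3, this function is upper semicontinuous on $\mathbb H\cup\mathbb R$, takes values in $[-\infty,0]$, and is harmonic and computable on $\mathbb H$.

For real $x<y$ and $\tau\in\mathbb H$, let
$$\omega(\tau)=\frac1\pi\arg\frac{\tau-y}{\tau-x}\in(0,1).$$
Thus $\pi\omega(\tau)$ is the angle subtended by $[x,y]$ at $\tau$. The function $\omega$ is harmonic, with boundary values $1$ on $(x,y)$ and $0$ on $\mathbb R\setminus[x,y]$.

We use Lindelöf's form of the maximum principle [GM, Chapter I, §1]: *a harmonic function on $\mathbb H$ that is bounded above, and has $\limsup\le0$ at all but finitely many real points, is at most $0$ everywhere.*

**Proposition 5.** For $x<y$,
$$\max_{[x,y]}u\;=\;\sup_{(x,y)}u\;=\;\sup_{\tau\in\mathbb H}\frac{u(\tau)}{\omega(\tau)}.\tag{3}$$
Consequently:

**(a)** $M(x,y)$ is continuous in $y>x$, and tends to $r(x)$ as $y\downarrow x$.

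**(b)** $M(x,y)$ is computable, uniformly in rational $x<y$.

*Proof.* The maximum exists by upper semicontinuity, and the first quantity in (3) is clearly at least the second.

*The second is at least the third.* Take a real $m\ge\sup_{(x,y)}u$. The harmonic function $u-m\omega$ is bounded above. It has $\limsup\le0$ at points of $(x,y)$ by upper semicontinuity, and at points of $\mathbb R\setminus[x,y]$ because $u\le0$. So $u\le m\omega$ on $\mathbb H$.

*The third is at least the first.* Let $\theta\in[x,y]$ and $\eta\in\mathbb H$. As $t\downarrow0$, the value $\omega(\theta+t\eta)$ tends to
$$\kappa=\begin{cases}1&\text{if }x<\theta<y,\\ 1-(\arg\eta)/\pi&\text{if }\theta=x,\\ (\arg\eta)/\pi&\text{if }\theta=y.\end{cases}$$
By Lemma 4, $\sup_{\mathbb H}u/\omega\ge u(\theta)/\kappa$. In each case we can choose $\eta$ to make $\kappa$ arbitrarily close to $1$. This proves (3).

(a) The function $y\mapsto M(x,y)$ is non-decreasing. Upper semicontinuity of $r$ gives its right-continuity and its limit at $x$. The first equality in (3) gives its left-continuity.

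(b) We have $M(x,y)=\inf_N\max_{[x,y]}r_N$. Indeed, if $s>M(x,y)$, then the increasing open sets $\{r_N<s\}$ cover $[x,y]$, so one of them contains it. Thus $M(x,y)$ is right-computable.

By continuity, the last supremum in (3) may be taken over $\tau\in\mathbb H\cap\mathbb Q(i)$. So $M(x,y)$ is the supremum of the computable sequence of numbers $2\exp(u(\tau)/\omega(\tau))$, and is left-computable. Both sequences are computable uniformly in $x$ and $y$. ∎

## 5. Proof of Theorem A(2)

By Lemmas 2 and 3, $\limsup|U|\le r_*$ at every point of the unit circle. Hence $|U|\le r_*$ on $D_1$, and Cauchy's inequality gives $r_*\ge|U'(0)|=1/4$.

Write $M(I)=\max_I r$ and put $I_0=[0,1]$, so that $M(I_0)=r_*$. Let $\rho\in[0,r_*)$ be right-computable. Add $2^{-k}$ to the $k$-th term of the given sequence, search for a term below $M(I_0)$, and discard the earlier terms. This yields a computable sequence of rationals
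$$M(I_0)>\rho_0>\rho_1>\cdots,\qquad\rho_k\to\rho.$$

We compute nested closed intervals $I_0\supset I_1\supset\cdots$ with rational endpoints such that, for $k\ge1$,
$$0<|I_k|\le2^{-k}\qquad\text{and}\qquad\rho_k<M(I_k)<\rho_{k-1}.\tag{4}$$

Suppose $I_{k-1}$ has been found. One of its two closed halves, say $[x,y]$, satisfies $M(x,y)>\rho_{k-1}$. Slide the right endpoint $y'$ from $y$ towards $x$. Since $x$ is rational, $r(x)=0$, so by Proposition 5(a) the value $M(x,y')$ decreases continuously to $0$. Hence $[x,y']$ satisfies (4) for some rational $y'$. By Proposition 5(b), we can find a suitable $I_k$ by testing (4) on all rational subintervals of $I_{k-1}$ in parallel.

The common point $\theta$ of the intervals $I_k$ is computable. They shrink to $\theta$ and $r$ is upper semicontinuous, so
$$r(\theta)=\lim_{k\to\infty}M(I_k)=\rho.\qquad\blacksquare$$

The same proof finds $\theta$ in any prescribed rational interval $I$ with $M(I)>\rho$.

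## 6. Proof of Theorem B

It remains to recover the radius from the Julia set. That this is possible is known [BY1, BBY1]. The following direct argument gives what we need.

**Lemma 6.** Let $\theta$ be real with $r(\theta)>0$. If the Julia set $J$ of $P_\theta$ is computable, then $r(\theta)$ is left-computable.

*Proof.* Call a polynomial $p\in\mathbb Q(i)[z]$ *admissible* if $p(0)=0$ and
$$\min_{|z|\le1}\operatorname{dist}(p(z),J)>0.$$
Since $J$ is computable, we can enumerate the admissible polynomials. So it suffices to show that $r(\theta)=\sup|p'(0)|$, taken over admissible $p$.

If $p$ is admissible, then $p(D_1)$ is connected, contains $0$ and misses $J$. It therefore lies in the Siegel disk. Schwarz's lemma for $h^{-1}\circ p$ gives $|p'(0)|\le r(\theta)$.

Conversely, for $0<s<r(\theta)$ the map $z\mapsto h(sz)$ sends $\overline{D_1}$ to a compact subset of the Siegel disk. Truncating its Taylor series and approximating the coefficients gives admissible polynomials with $p'(0)$ arbitrarily close to $s$. ∎

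Let $H\subset\{1,2,\dots\}$ be the halting set. As in [BY2], put
$$\rho=\frac1{16}\Bigl(1-\sum_{n\in H}4^{-n}\Bigr)\in(0,1/4).$$
Enumerating $H$ shows that $\rho$ is right-computable. It is not computable, since approximations to it would decide membership in $H$. So it is not left-computable.

By Theorem A(2), $\rho=r(\theta)$ for some computable $\theta$. By Lemma 6, the Julia set of $P_\theta$ is not computable. Neither is its translate by the computable number $\lambda/2$. That translate is the Julia set of $z^2+c$ for the computable parameter $c=\lambda/2-\lambda^2/4$. ∎

Because $c$ is computable, this Julia set remains non-computable for machines with an oracle for $c$, which is the definition used in [BY2].
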